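\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mthma}{Theorem~A}
\newtheorem*{mthmb}{Theorem~B}

\newcommand{\CL}{\mathbb{CP}^1}
\newcommand{\h}{\mathsf{L}}

\begin{document}

\title[Lengths of boundary multitwists]{A short computation of the lengths of boundary multitwists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baykur, Monden and Van Horn-Morris determined when the boundary multitwist of a surface is a product of positive Dehn twists along nonseparating curves, and how long such a product can be. We give a shorter proof of their theorem. The factorizations come from deleting letters in the standard expression of the full twist as a product of commuting braids. The upper bounds come from intersecting a pseudoholomorphic canonical curve with fibers and sections. We obtain the exact maximal length for every genus $g\geq 1$ and every number of boundary components, which corrects the stated values when $2\leq g\leq 6$.
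\end{abstract}

\maketitle

\section{Introduction}

Write $\Gamma_g^n$ for the mapping class group, relative to the boundary, of the compact oriented surface $\Sigma_g^n$ of genus $g\geq 1$ with $n\geq 1$ boundary components, and $t_c$ for the right-handed Dehn twist along a curve $c$. A \emph{positive factorization} of $\Phi\in\Gamma_g^n$ of length $l\geq 0$ is an expression of $\Phi$ as a product of $l$ right-handed twists along nonseparating curves. The \emph{length} $\h(\Phi)$ is the supremum of all such $l$, with $\sup\emptyset=-\infty$.

The case that matters for closed symplectic $4$-manifolds is the boundary multitwist $\Delta=t_{\delta_1}\cdots t_{\delta_n}$. Its positive factorizations are the monodromies of genus-$g$ Lefschetz pencils with $n$ base points and irreducible fibers, and $l$ counts the singular fibers. So $\h(\Delta)$ answers two questions at once: \textit{do such pencils exist, and how large can their Euler characteristics be?}

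That $\h(\Delta)$ can be infinite was discovered by Baykur and Van Horn-Morris \cite{BV}, for $n\leq 2$ and $g\geq 8$. Dalyan, Korkmaz and Pamuk \cite{DKP} extended this to $g\geq 3$. The general case is the main theorem of Baykur, Monden and Van Horn-Morris \cite[Theorem~A]{BMV}, which we prove in the following form.

\begin{mthma}
Let $\Delta\in\Gamma_g^n$ be the boundary multitwist. If $g=1$, then $\h(\Delta)=12$ for $n\leq 9$ and $\h(\Delta)=-\infty$ for $n>9$. If $g\geq 2$, then
\[
\h(\Delta)=\begin{cases}
+\infty & \text{if } n\leq 2g-4,\\
40 & \text{if } (g,n)=(2,1),\\
\max\{6g+18,\,8g+4\} & \text{if } n\in\{2g-3,\,2g-2\},\ (g,n)\neq(2,1),\\
8g+4 & \text{if } 2g-1\leq n\leq 4g+4,\\
-\infty & \text{if } n>4g+4.
\end{cases}
\]
In particular, the largest finite value in genus $g$ is $12$ for $g=1$, $40$ for $g=2$, $6g+18$ for $3\leq g\leq 6$, and $8g+4$ for $g\geq 7$.
\end{mthma}

This differs in one respect from the statement in the arXiv version of \cite{BMV}, where these last four values are asserted for \emph{every} $n$ with $\h(\Delta)$ finite. That holds for $g=1$ and $g\geq 7$, but fails for $2\leq g\leq 6$. In genus $2$, for example, the length is $40$, $30$ and $20$ for $n=1$, $2$ and $3$. Indeed, the proof in \cite{BMV} itself gives the bound $8g+4$ whenever $n>2g-2$.

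A few more lines recover the second theorem of \cite{BMV} as well.

\begin{mthmb}
If $g=1$ and $n\leq 9$, then $\h(\Delta^r)=12r$ for all $r\geq 1$. If $g\geq 2$, then $\h(\Delta\,t_a)=\h(\Delta^r)=+\infty$ for all $n$, all nonseparating curves $a$, and all $r\geq 2$.
\end{mthmb}

The proof of Theorem~A has two independent parts.

\smallskip
\noindent\textbf{1.} \textit{Canonical curves.} The upper bounds in \cite{BMV} are organized by symplectic Kodaira dimension. They rely on the characterization of rational and ruled surfaces, the uniqueness of the symplectic structure on $\mathbb{CP}^2$, Sato's description of the canonical classes of nonminimal fibrations \cite{Sato}, Smith's theorem on genus-$2$ pencils \cite{Smith}, and an inequality of Stipsicz. We assume none of these, and distinguish only between $b^+=1$ and $b^+>1$. From gauge theory we use Taubes' existence theorem and the Bauer--Li bound, both of which also underlie \cite{BMV}. The idea of intersecting Taubes' curve with the fibers is that of Smith and Sato.

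\smallskip
\noindent\textbf{2.} \textit{Deleting letters.} We keep the plan of \cite{BMV}: find in the chain relation both an element of infinite length and a high power of a bounding pair of twists, then trade that power for boundary components. The element of infinite length is the one from \cite{BKM, DKP}, and the strategy of finding it as a subword comes from \cite{DKP}. What is new is how the two are found. We write the chain relation as a product of commuting braids, each a subword of the next, and work with inequalities instead of explicit factorizations. Lemmas~\ref{theta} and~\ref{split} then replace the word computations of \cite[Section~3.2]{BMV}. Lemma~\ref{split} also yields the extremal factorizations of lengths $6g+18$ and $8g+4$, which \cite{BMV} takes from other papers.

\smallskip
Section~\ref{Sec:finite} contains the upper bounds and Section~\ref{Sec:infinite} the constructions. Theorems~A and~B are deduced in Section~\ref{Sec:final}.

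\section{Boundary multitwists with finite lengths}\label{Sec:finite}

Fix a positive factorization of $\Delta\in\Gamma_g^n$ of length $l$. It determines a genus-$g$ Lefschetz fibration $f\colon X\to\CL$ with disjoint sections $S_1,\dots,S_n$ of square $-1$ and with $l\geq 1$ singular fibers, all irreducible \cite{GS}. Unless we indicate otherwise, the Betti numbers, the signature $\sigma$ and the Euler characteristic $\chi=4-4g+l$ are those of $X$. The goal of this section is:

\begin{thm}\label{upper}
\begin{enumerate}
\item If $b^+=1$, then $l\leq 8g+4$, and either $n\leq 4g+4$ or $(g,n)=(1,9)$.
\item If $b^+>1$, then $n\leq 2g-2$. If moreover $n\geq 2g-3$, then either $l\leq 6g+18$ or $(g,n,l)=(2,1,40)$.
\end{enumerate}
\end{thm}

\subsection{Preliminary results}

We quote four facts. In the first three, $M$ is a closed symplectic $4$-manifold with canonical class $K_M$, and $J$ is any compatible almost complex structure. We suppress Poincar\'e duality.

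\begin{itemize}
\item[(F1)] If $b^+(M)>1$, then $K_M$ is a sum, possibly empty and possibly with repetitions, of classes of irreducible $J$-holomorphic curves (Taubes \cite{T1,T2}).
\item[(F2)] Distinct irreducible $J$-holomorphic curves have nonnegative intersection number, which is zero only if they are disjoint. Each such curve $C$ satisfies $K_M\cdot C+C^2\geq -2$, with equality if $C$ is an embedded sphere \cite[Section~2.6]{MS}.
\item[(F3)] If $K_M=0$, then $b^+(M)\leq 3$ (Bauer \cite[Corollary~1.2]{Bauer}, Li \cite{Li}).
\item[(F4)] A genus-$2$ Lefschetz fibration over the sphere with $l$ singular fibers, all irreducible, has signature $-3l/5$ (Matsumoto \cite{Mat}).
\end{itemize}
We also use the identity $K_M^2=2\chi(M)+3\sigma(M)$, mostly in the form
\begin{equation}\label{noether}
K_M^2+\chi(M)=6\bigl(1-b_1(M)+b^+(M)\bigr).
\end{equation}

The next lemma is a standard refinement of Gompf's construction.

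\begin{lemma}\label{J}
$X$ has a symplectic form and a compatible $J$ for which $f$ and the sections $S_i$ are $J$-holomorphic.
\end{lemma}

\begin{proof}
The proof of \cite[Theorem~10.2.18]{GS} gives a closed $2$-form $\eta$ which is positive on the fibers and K\"ahler in the complex charts at the critical points. Near $S_i$, take fiberwise linear coordinates $v$ and consider the $1$-form $\alpha_v(\xi)=\eta(v,\bar\xi)$, where $\bar\xi$ is the projection of $\xi$ to $TS_i$. Subtracting $d(\rho\alpha)$ from $\eta$, for a cutoff function $\rho$, leaves $\eta$ unchanged on the fibers and makes $S_i$ $\eta$-orthogonal to them.

Now add a large multiple of the pullback of an area form. The result is K\"ahler near the critical points. Elsewhere it is positive on both $V=\ker df$ and its $\eta$-orthogonal complement $V^\perp$. Define $J$ on $V^\perp$ by lifting the complex structure of the base, and on $V$ by any positive complex structure that is standard near the critical points.
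\end{proof}

Fix this $J$. Let $K=K_X$, let $F$ be the fiber class, and put $A=K+F$. Adjunction gives $K\cdot F=2g-2$ and $K\cdot S_i=-1$, so
\[
A^2=K^2+4g-4,\qquad A\cdot F=2g-2,\qquad A\cdot S_i=0 .
\]
On an irreducible $J$-holomorphic curve $C$, the map $f$ is holomorphic of degree $F\cdot C\geq 0$. If this degree is $0$, then $C$ is a whole fiber, because the fibers are irreducible. If it is $1$, then $C$ is a section.

The following inequality, and the idea of proving it by doubling the fibration, are due to Stipsicz \cite{Stip}.

\begin{lemma}\label{nef}
$A^2\geq 0$.
\end{lemma}

\begin{proof}
We may assume that $0$ and $\infty$ are regular values of $f$. Then
\[
Z=\{(x,w)\in X\times\CL : f(x)=w^2\}
\]
is an almost complex, hence symplectic, submanifold of $X\times\CL$. The projection $\pi\colon Z\to X$ is a pseudoholomorphic double cover branched along two fibers, so $K_Z=\pi^*A$ and $\chi(Z)=2\chi+4g-4$. Applying \eqref{noether} to $Z$ and to $X$ gives
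\[
b^+(Z)=2b^+ +(2g-1-b_1)+(b_1(Z)-b_1).
\]
Here $b_1\leq 2g-1$, since $H_1(X)$ is the quotient of the homology of the fiber by the vanishing cycles. Also $b_1(Z)\geq b_1$, since $\pi$ has nonzero degree. So (F1) applies to $Z$, and $2A=\pi_*K_Z$ is a sum of irreducible $J$-holomorphic curves in $X$.

If $A^2<0$, then one of these curves $C$ has $A\cdot C<0$. By (F2) this forces $C^2<0$, and then $K\cdot C\geq -1$. As $C$ is not a fiber, $F\cdot C\geq 1$. Hence $A\cdot C\geq 0$, a contradiction.
\end{proof}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorem~\ref{upper}]
(1) When $b^+=1$, equation \eqref{noether} reads $\chi=4g+8-6b_1-A^2$. Therefore
\[
l=8g+4-6b_1-A^2,\qquad n\leq b^-=4g+5-4b_1-A^2 .
\]
Lemma~\ref{nef} gives $l\leq 8g+4$ and $n\leq 4g+5$. If $n=4g+5$, then $A^2=0$ and $n=b^-$. The orthogonal complement of the $S_i$ is then positive definite and contains $A$. So $A$ is torsion, and $2g-2=A\cdot F=0$.

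(2) Write $K$ as a sum of curves, using (F1). Since $K\cdot S_i<0$, each $S_i$ occurs in the sum. Thus $K=S_1+\dots+S_n+D$, where $D$ is a sum of curves with
\[
D\cdot S_i=0,\qquad 0\leq D\cdot F=2g-2-n .
\]
This proves $n\leq 2g-2$. Suppose now that $\epsilon=2g-2-n$ is $0$ or $1$. Then $D$ consists of $m\geq 0$ fibers, together with one section $S$ if $\epsilon=1$.

If $m>0$, then $D\cdot S_i=0$ forces $\epsilon=1$, $S=S_i$ and $m=1$. As this holds for every $i$, we get $n=1$, $g=2$ and $K=2S_1+F$. By (F4), $0=K^2=2(l-4)-9l/5$, so $l=40$.

If $m=0$, then $S$, when present, has $S\cdot S_i=0$ and so is disjoint from all the $S_i$. It satisfies $K\cdot S=S^2$, hence $S^2=-1$ by adjunction. For either value of $\epsilon$, then, $K$ is the sum of $2g-2$ disjoint symplectic $(-1)$-spheres. Blowing them down gives a manifold with trivial canonical class, so $b^+\leq 3$ by (F3). Now \eqref{noether} gives $\chi\leq 24-K^2=2g+22$, that is, $l\leq 6g+18$.
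\end{proof}

\section{Boundary multitwists with long factorizations}\label{Sec:infinite}

One construction will give all three parts of the next theorem.

\begin{thm}\label{lower}
Let $g\geq 2$. The boundary multitwist in $\Gamma_g^n$ has
\begin{enumerate}
\item a positive factorization of length $8g+4$ if $n=4g+4$,
\item a positive factorization of length $6g+18$ if $n=2g-2$,
\item arbitrarily long positive factorizations if $n=2g-4$ and $g\geq 3$.
\end{enumerate}
\end{thm}

Part (1) goes back to Saito--Sakakibara \cite{SS} and Tanaka \cite{Tanaka}. Part (2) is classically realized by pencils on K3 surfaces, and explicit factorizations are derived from the chain relation in \cite{BHM}. Part (3) is the main construction of \cite{BMV}.

\subsection{Preliminary results}

Mapping classes act from right to left. We write
\[
\Phi\succeq\Psi\quad\text{if $\Phi\Psi^{-1}$ has a positive factorization.}
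\]
This is an analogue of the subword order on braids \cite{EM}. A conjugate of a positive factorization is a positive factorization of the same length. So these inequalities can be chained, conjugated and multiplied together. In particular, \emph{a word in nonseparating twists is $\succeq$ any word obtained from it by deleting positive letters}. Each deleted letter contributes one twist to the quotient.

Let $g\geq 2$ and $N=2g+2$. View $\Sigma_g^2$ as the double cover of a disk branched at collinear points $p_1,\dots,p_N$. Let $c_i$ be the curve over the segment $[p_i,p_{i+1}]$, and put $t_i=t_{c_i}$. The $t_i$ are the lifts of the standard generators of the braid group. The full twist on $p_i,\dots,p_j$ lifts to
\[
T_{i,j}=(t_i\cdots t_{j-1})^{j-i+1}=(t_{j-1}\cdots t_i)^{j-i+1},
\]
where $T_{i,j}=1$ if $j\leq i$. When $j-i+1$ is even, the circle around these points lifts to two curves, and $T_{i,j}$ is the product of the twists along them. This is the chain relation \cite{FM}. In particular, $T_{1,N}=t_\delta t_{\delta'}$, where $\delta,\delta'$ are the boundary curves.

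The braid that moves $p_j$ once around $p_1,\dots,p_{j-1}$, known as a Jucys--Murphy element, lifts to
\[
P_j=t_{j-1}\cdots t_2t_1\,t_1t_2\cdots t_{j-1}.
\]
It commutes with $t_1,\dots,t_{j-2}$, so the $P_j$ commute with one another. We have the standard identities
\begin{equation}\label{JM}
T_{1,j}=P_2P_3\cdots P_j,\qquad P_{j+1}=t_jP_jt_j\succeq P_j .
\end{equation}

Let $k$ be $2$ or $4$. The circles around $p_1,\dots,p_k$ and around $p_{k+1},\dots,p_N$ bound a pair of pants with the boundary of the disk. It lifts to two pairs of pants, whose boundaries we label $(d,d',\delta)$ and $(e,e',\delta')$, so that
\[
z:=T_{1,k}=t_dt_e,\qquad T_{k+1,N}=t_{d'}t_{e'} .
\]
Each of $d,e,d',e'$ meets $c_k$ once, and so is nonseparating.

To create boundary components we use, as in \cite{BMV}, the daisy relation \cite{PV, EMV, BKM}.

\begin{lemma}\label{daisy}
Suppose that nonseparating curves $d,d'$ bound a pair of pants with a boundary component $\delta$ of a surface. Glue to $\delta$ a planar surface with further boundary components $\delta_0,\dots,\delta_s$. Then $t_d^s\,t_{d'}\cdot t_\delta^{-1}t_{\delta_0}\cdots t_{\delta_s}$ has a positive factorization of length $s+1$.
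\end{lemma}

\begin{proof}
For $s=0$ the element is $t_{d'}$. For $s\geq 1$, let $\gamma$ be a curve in the planar piece enclosing $\delta_1,\dots,\delta_s$. The lantern relation gives $t_dt_{d'}t_{\delta_0}t_\gamma t_\delta^{-1}=t_xt_y$, where $(d,x,\delta_0)$ and $(d,y,\gamma)$ bound pairs of pants. The curves $x,y$ are nonseparating, since they become isotopic to $d$ when the $\delta_i$ are capped off. Our element equals $t_x\cdot t_d^{s-1}t_y\cdot t_\gamma^{-1}t_{\delta_1}\cdots t_{\delta_s}$, and induction applies.
\end{proof}

\subsection{A braid of infinite length}

In this subsection $k=4$. The first lemma recasts \cite[Proposition~2.4]{DKP}, which builds on \cite{BKM}.

\begin{lemma}\label{phi}
The element $\phi=P_5\cdot t_4t_3t_dt_4$ satisfies $\phi\succeq z^m$ for all $m\geq 0$.
\end{lemma}

\begin{proof}
If $\psi\succeq 1$ sends a curve $x$ to a curve $y$, then $\psi\succeq t_y^qt_x^{-q}$ for all $q$, because $\psi\,t_x^qt_y^{-q}=t_y^q\,\psi\,t_y^{-q}\succeq 1$. We apply this to both factors of $\phi$.

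The circle around $p_1,\dots,p_5$ has connected preimage, so the twist along it lifts to a half turn. Thus $T_{1,5}$ acts as the deck involution over the inside of this circle, and $P_5=z^{-1}T_{1,5}$ sends $d$ to $e$. Next, $c_3$ and $d$ are disjoint and each meets $c_4$ once, so $t_4t_3t_dt_4=(t_4t_d)(t_3t_4)$ sends $c_3\mapsto c_4\mapsto d$. Therefore
\[
\phi\ \succeq\ t_e^{2m}t_d^{-2m}\cdot t_d^{4m}t_3^{-4m}\ =\ z^{2m}t_3^{-4m}\ \succeq\ z^m ,
\]
where the last step uses $z=(t_1t_2t_3)^4\succeq t_3^4$.
\end{proof}

\begin{lemma}\label{theta}
If $g\geq 3$, then $P_4P_5P_6P_7\succeq\phi$, and $\h(T_{1,7}T_{5,7}^{-1})=+\infty$.
\end{lemma}

\begin{proof}
Deleting letters and using \eqref{JM}, we get $P_4^3\succeq t_3P_2\cdot P_3\cdot P_4=t_3z\succeq t_3t_d$. Hence
\[
P_4P_5P_6P_7=P_7\cdot P_6P_4P_5\ \succeq\ P_5\cdot P_5P_4P_5\ \succeq\ P_5\cdot t_4P_4^3t_4\ \succeq\ \phi .
\]
By Lemma~\ref{phi}, $P_4P_5P_6P_7=T_{1,7}T_{1,3}^{-1}$ has infinite length. The half twist reversing $p_1,\dots,p_7$ conjugates it to $T_{1,7}T_{5,7}^{-1}$.
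\end{proof}

\subsection{Factorizations of the boundary multitwist}

Let $G_k$ be the group generated by $t_1,\dots,t_{k-1}$.

\begin{lemma}\label{split}
Let $k\leq j\leq N$, and let $Q$ be any product of $N-j$ conjugates of $P_k$ in $G_k$. Then
\[
t_\delta t_{\delta'}\ \succeq\ T_{1,j}T_{k+1,j}^{-1}\cdot Q\cdot t_{d'}t_{e'} .
\]
\end{lemma}

\begin{proof}
For $i>k$ put $P_i'=t_{i-1}\cdots t_{k+1}\,t_{k+1}\cdots t_{i-1}$, with $P'_{k+1}=1$. Both $P_i$ and $P_i'$ commute with $G_k$. Deleting the two letters $t_k$ from $P_i$ gives $P_i\succeq P_kP_i'$. Conjugating, we may replace $P_k$ here by any of its conjugates in $G_k$. So, by \eqref{JM} and its analogue for the $P_i'$,
\[
T_{1,N}=T_{1,j}P_{j+1}\cdots P_N\ \succeq\ T_{1,j}\,Q\,P'_{j+1}\cdots P'_N=T_{1,j}\,Q\,T_{k+1,j}^{-1}T_{k+1,N}.
\]
Finally, $Q$ commutes with $T_{k+1,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Suppose that, for some $s\geq 0$,
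\begin{equation}\label{W}
t_\delta t_{\delta'}=W\,z^s\,t_{d'}t_{e'}=W\cdot t_d^st_{d'}\cdot t_e^st_{e'} .
\end{equation}
Applying Lemma~\ref{daisy} at both $\delta$ and $\delta'$, we see that the boundary multitwist of $\Sigma_g^{2s+2}$ is $W$ times a positive factorization of length $2s+2$. It remains to factorize $W$ for three values of $s$.

(1) Take $k=j=2$, so that $P_2=z$. Lemma~\ref{split} gives \eqref{W} with $s=2g+1$ and $W\succeq 1$. We deleted two letters from each of $P_3,\dots,P_N$, so $W$ is a product of $4g$ twists. The total length is $4g+(4g+4)=8g+4$.

For the other two parts, take $k=4$. We claim that \emph{some product of $2s+1$ conjugates of $P_4$ in $G_4$ is $\succeq z^s$}. Put $u=t_3t_2t_1$ and $v=t_1t_2t_3$, so that $P_4=uv$. Then
\[
P_4\,(v^{-1}P_4v)(v^{-2}P_4v^2)(v^{-3}P_4v^3)=u^4v^4=z^2,\qquad P_4^3\succeq P_2P_3P_4=z .
\]
The claim follows by taking $\lfloor s/2\rfloor$ copies of the first product, followed by $P_4$ if $s$ is even and by $P_4^3$ if $s$ is odd.

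(2) Take $j=4$ and $s=g-2$. Since $N-4\geq 2s+1$, Lemma~\ref{split} and the claim give \eqref{W} with $W\succeq 1$. We have used only braid relations, conjugations and deletions of letters $t_i$. So the number of twists in $W$ is the exponent sum of the braid $T_{1,N}T_{5,N}^{-1}T_{1,4}^{-s}$, namely
\[
N(N-1)-(N-4)(N-5)-12(g-2)=4g+20 .
\]
The total length is $(4g+20)+(2g-2)=6g+18$.

(3) Take $j=7$ and $s=g-3$. Since $N-7=2s+1$, Lemma~\ref{split} and the claim give \eqref{W} with $W\succeq T_{1,7}T_{5,7}^{-1}$. By Lemma~\ref{theta}, $\h(W)=+\infty$.
\end{proof}

\section{Proofs of the main theorems}\label{Sec:final}

Capping a boundary component with a disk keeps nonseparating curves nonseparating. So a positive factorization of $\Delta$ in $\Gamma_g^n$ gives one of the same length in $\Gamma_g^{n'}$ for every $1\leq n'\leq n$. The same holds for $\Delta\,t_a$ and $\Delta^r$.

\begin{proof}[Proof of Theorem~A]
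Theorem~\ref{upper} gives all the upper bounds and all the values $-\infty$. For $g=1$, a generic pencil of plane cubics has $9$ base points and $12$ singular members, all irreducible and nodal. For $(g,n)=(2,1)$, the chain relation $t_{\delta_1}=(t_1t_2t_3t_4)^{10}$ has length $40$. The remaining lower bounds follow from Theorem~\ref{lower} by capping.
\end{proof}

\begin{proof}[Proof of Theorem~B]
For $g=1$ we argue as in \cite{BMV}. Capping and abelianizing gives a homomorphism $\Gamma_1^n\to\Gamma_1^1\to\mathbb{Z}$ that sends every nonseparating twist to $1$. So all positive factorizations of $\Delta^r$ have the same length, and Theorem~A provides one of length $12r$.

Let $g\geq 2$ and $k=4$. We first find a curve $a\subset\Sigma_g^2$ with $t_\delta t_{\delta'}t_a\succeq t_{d'}\phi$. If $g\geq 3$, take $a=d'$ and use Lemma~\ref{theta}. If $g=2$, then $d'=c_5$. The element $T_{1,5}=zP_5\succeq t_dt_4^2$ commutes with $t_4$, so $T_{1,5}\succeq t_4t_dt_4$. With $a=t_4^{-1}(c_3)$ we get
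\[
t_\delta t_{\delta'}t_a=P_6T_{1,5}\,t_a\ \succeq\ t_5P_5\cdot t_4t_dt_4\cdot t_4^{-1}t_3t_4=t_{d'}\phi .
\]

By Lemma~\ref{phi}, $t_\delta t_{\delta'}t_a\succeq t_1^m\,t_d^s\,t_{d'}$ for all $m,s\geq 0$. We may assume $n\geq 2$. Lemma~\ref{daisy} with $s=n-2$ then gives $\Delta\,t_a\succeq t_1^m$ in $\Gamma_g^n$ for all $m\geq 0$. Thus $\h(\Delta\,t_a)=+\infty$, and by conjugation the same holds for every nonseparating curve.

In both cases $a$ is disjoint from $c_1$, and $c_4$ meets $a\cup c_1$ once. So $a\cup c_1$ does not separate, and some mapping class exchanges $a$ and $c_1$. As $\Delta$ is central, we have both $\Delta\succeq t_1^mt_a^{-1}$ and $\Delta\succeq t_a^mt_1^{-1}$ for all $m\geq 0$. For $r\geq 2$ and every $m\geq 1$, it follows that
\[
\Delta^r\ \succeq\ t_1^mt_a^{-1}\cdot t_a^{-(r-2)}\cdot t_a^{r-1}t_1^{-1}=t_1^{m-1}. \qedhere
\]
\end{proof}

\end{document}
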